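\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eq}{\approx}
\newcommand{\mdl}{\models_{\V}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\x}{\overline{x}}
\newcommand{\y}{\overline{y}}
\newcommand{\z}{\overline{z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ld}{\backslash}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\KCon}{KCon}
\DeclareMathOperator{\Cg}{Cg}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
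\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{outline}{Outline of the paper}

\title{Left Uniform Interpolation and Model Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sufficient condition of van Gool, Metcalfe, and Tsinakis for the theory of a variety to have a model completion is reduced to a single property, left uniform Maehara interpolation, and a converse is proved. A variety of finite signature has this property if, and only if, its theory has a model completion, it is semi-degenerate, and the two projection kernels of a product stay disjoint along homomorphisms. Hence, for coextensive varieties of finite signature, having a model completion is equivalent to left uniform Maehara interpolation. It is also shown that the converse fails in infinite signatures, even for congruence distributive varieties with the congruence extension property.
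\end{abstract}

\section{Introduction}

Pitts proved in~\cite{Pit92} that variables can be eliminated from a formula of intuitionistic propositional logic in two canonical ways, giving its left and right uniform interpolants. Ghilardi and Zawadowski~\cite{GZ97,GZ02} deduced that the theory of Heyting algebras has a model completion. Van Gool, Metcalfe, and Tsinakis then carried the argument over to universal algebra. By~\cite[Thm.~5.2]{vGMT17}, the theory of a variety $\V$ has a model completion provided that
\begin{equation}\tag{H}\label{eq:H}
\parbox{0.84\textwidth}{$\V$ has the amalgamation property, $\V$ admits left and right uniform deductive interpolation, and the compact congruences of each finitely presented member of $\V$ form a dually Brouwerian join-semilattice.}
\end{equation}

Our aim is to weaken this hypothesis and to prove a converse. We show that right uniform interpolation can be deleted from~\eqref{eq:H}, and that~\eqref{eq:H} is equivalent to left uniform Maehara interpolation alone. For the converse, say that \emph{products persist} in $\V$ if, for every homomorphism $\m A\times\m B\to\m C$ in $\V$, the images of the two projection kernels generate congruences of $\m C$ with trivial intersection. Recall also that $\V$ is \emph{semi-degenerate} if no non-trivial member has a trivial subalgebra. Our main result, Theorem~\ref{thm:main}, states that for every variety $\V$ of finite signature,
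\[
\eqref{eq:H}\iff
\begin{array}{l}
\text{the theory of $\V$ has a model completion,}\\
\text{$\V$ is semi-degenerate, and products persist in $\V$.}
\end{array}
\]
The last two conditions are usually easy to check. They hold in every coextensive variety, and in all varieties of commutative rings with unit, of bounded residuated lattices, and of bounded distributive lattices with operators. For these varieties, in finite signature, a model completion exists precisely when left uniform Maehara interpolation holds. Neither congruence distributivity, nor the congruence extension property, nor a deduction theorem is assumed. All three are consequences.

The closest earlier work is that of Metcalfe and Reggio~\cite{MR23}. Extending a theorem of Wheeler~\cite{Whe76}, they characterize the universal classes with a model completion by a condition on extensions of models, which, as they point out, is hard to verify or refute. They obtain a characterization by interpolation properties for varieties that are already known to have equationally definable principal congruences and the compact intersection property, generalizing the converse in~\cite{GZ97,GZ02}. They also prove that a congruence distributive variety with the congruence extension property, a \emph{guarded deduction theorem}, and a model completion has equationally definable principal congruences, and use this to treat Hamiltonian varieties of pointed residuated lattices. Their characterizations list coherence, the algebraic content of right uniform interpolation~\cite{KM19}, as a separate condition. Here coherence is derived from left interpolation, and the Hamiltonian case is extended to all varieties of pointed residuated lattices that have the congruence extension property, or are bounded, or are semilinear. We also show that, in arbitrary signatures, the guarded deduction theorem cannot simply be dropped from their result.

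Three ideas are borrowed. Our derivation of right from left interpolation imitates the definition of $\exists$ by $\forall$ and $\to$ in second-order intuitionistic logic (see~\cite{Pra65,Pit92}). The use of quantifier elimination to define principal congruences comes from Glass and Pierce~\cite{GP80} and from~\cite{MR23}. The description of a factor congruence by equations with parameters is familiar from the theory of central elements~\cite{Vag96}. The main new step, Proposition~\ref{prop:key}, dispenses with guards. In a finite signature, the statement that a given formula defines a congruence is itself first-order, so it can be used inside a definition and then removed by quantifier elimination.

\begin{outline}
Section~\ref{sec:prelim} collects the facts that we use. In Section~\ref{sec:left}, we show that a weak form of left interpolation already yields a model completion, and determine its exact scope (Theorem~\ref{thm:finitary}). In Section~\ref{sec:products}, we show that amalgamation and persistence of products imply the congruence extension property and congruence distributivity (Theorem~\ref{thm:persist}). Section~\ref{sec:converse} contains the converse (Theorems~\ref{thm:main} and~\ref{thm:conditional}), its applications, and the counterexample in infinite signature (Theorem~\ref{thm:counter}).
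\end{outline}

\section{Congruences, consequence, and model completions}\label{sec:prelim}

Throughout, $\V$ is a variety whose signature contains a constant symbol. All algebras and extensions are taken in $\V$. We follow the notation of~\cite{vGMT17} and refer to~\cite{BS81} for universal algebra.

\subsection{Congruences and consequence}

The least congruence of $\m A$ is denoted by $0_{\m A}$, the congruence generated by $S\subseteq A^2$ by $\Cg_{\m A}S$, and the join-semilattice of compact congruences by $\KCon\m A$. For tuples of equal length, $\Cg_{\m A}(\ol a,\ol b)$ is generated by the pairs $(a_i,b_i)$. Given a homomorphism $h\colon\m A\to\m B$ and $\alpha\in\Con\m A$, let $h^*\alpha$ be the congruence of $\m B$ generated by the image of $\alpha$. The restriction of $h^*$ to $\KCon\m A$ is the \emph{compact lifting} of $h$. We say that $h^*$ \emph{preserves intersections} if $h^*(\alpha\cap\beta)=h^*\alpha\cap h^*\beta$ for all $\alpha,\beta$. For the quotient map modulo $\theta$, this means $(\alpha\cap\beta)\vee\theta=(\alpha\vee\theta)\cap(\beta\vee\theta)$. So $\V$ is congruence distributive exactly when $h^*$ preserves intersections for all surjective $h$.

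The letters $\x,\y,\z$ denote disjoint sets of variables, and $\F(\x)$ is the free algebra of $\V$ over $\x$. For a set of equations $\Si(\x)$ and a tuple $\ol a$ in $\m A$, we write $\Si(\ol a)$ for the resulting set of pairs, so that $\m A\models\Si(\ol a)$ means $\Si(\ol a)\subseteq0_{\m A}$. In first-order formulas, a finite set of equations stands for its conjunction. We write $\Si\mdl\De$ if every assignment into a member of $\V$ that satisfies $\Si$ satisfies $\De$. For $\Si(\x),\De(\x)$, this is equivalent to $\De\subseteq\Cg_{\F(\x)}\Si$, and it implies $\De(\ol a)\subseteq\Cg_{\m A}\Si(\ol a)$ for all $\m A$ and $\ol a$. The relation $\mdl$ is finitary. Every algebra with a distinguished tuple $\ol a$ can be presented as $\F(\x,\y)/\Cg\Ga$, with $\y$ representing $\ol a$ and with $\x$ and $\Ga$ possibly infinite.

An algebra has a trivial subalgebra exactly when it satisfies all equations between closed terms. By finitarity, $\V$ is therefore semi-degenerate if, and only if, there are finite tuples of closed terms $\ol s_0,\ol t_0$ such that
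\begin{equation}\label{eq:semideg}
\ol s_0\eq\ol t_0\ \mdl\ x\eq y.
\end{equation}

An algebra is \emph{finitely subdirectly irreducible} if it is non-trivial and no two non-zero congruences have zero intersection. The class of such members of $\V$ is denoted by $\V_{\mathrm{FSI}}$. The variety $\V$ has the \emph{compact intersection property} if the intersection of two compact congruences is always compact. It has \emph{definable principal congruences} if a single first-order formula expresses $(c,d)\in\Cg_{\m A}(a,b)$ in all $\m A\in\V$, and \emph{equationally definable principal congruences} if a finite set of equations in four variables does so. If principal congruences are definable, then so are $n$-generated congruences for each $n$: inductively, replace equality in the defining formula by the formula for $n-1$ generators.

\subsection{Interpolation}

The variety $\V$ admits \emph{Maehara interpolation} if whenever $\Ga,\Si\mdl\De$ for finite sets $\Ga(\x,\y)$, $\Si(\y,\z)$, $\De(\y,\z)$, there is a set $\Pi(\y)$ with $\Ga\mdl\Pi$ and $\Pi,\Si\mdl\De$. By finitarity, $\Pi$ may be taken finite, and $\Ga$ and $\Si$ may be allowed to be infinite.

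\begin{theorem}[{see~\cite[Thm.~29 and Sec.~5]{MMT14}}]\label{thm:maehara}
The following are equivalent:
\begin{enumerate}
\item $\V$ admits Maehara interpolation.
\item $\V$ has the amalgamation property and the congruence extension property.
\item Whenever $\m A\le\m A'$, each homomorphism $\m A\to\m B$ extends to a homomorphism from $\m A'$ to an extension of $\m B$.
\end{enumerate}
\end{theorem}

The uniform versions are defined in~\cite{vGMT17} as follows; all sets of variables and equations in these two definitions are finite. The variety $\V$ admits \emph{right uniform Maehara interpolation} if each $\Ga(\x,\y)$ has a $\Pi(\y)$ such that, for all $\Si(\y,\z)$ and $\De(\y,\z)$,
\[
\Ga,\Si\mdl\De\iff\Pi,\Si\mdl\De.
\]
It admits \emph{left uniform Maehara interpolation} if each pair $\Si(\y,\z),\De(\y,\z)$ has a $\Pi(\y)$ such that, for all $\Ga(\x,\y)$,
\[
\Ga,\Si\mdl\De\iff\Ga\mdl\Pi.
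\]
Restricting to $\Si=\emptyset$ gives \emph{right} and \emph{left uniform deductive interpolation}. A join-semilattice is \emph{dually Brouwerian} if for all $a,b$ there is a least $c$ with $a\le b\vee c$.

\begin{proposition}[{\cite[Prop.~4.7 and Thm.~4.10]{vGMT17}}]\label{prop:source}\
\begin{enumerate}
\item[(a)] If $\V$ admits left uniform Maehara interpolation, then $\KCon\m A$ is dually Brouwerian for each finitely presented $\m A$.
\item[(b)] If $\V$ admits left uniform deductive interpolation and $\KCon\m A$ is dually Brouwerian for each finitely presented $\m A$, then the compact lifting of each homomorphism between finitely presented algebras has a left adjoint.
\end{enumerate}
\end{proposition}

\subsection{Model completions}

We say that $\V$ has a model completion if its first-order theory $T$ does. We use the following standard facts (see~\cite[Sec.~3.5]{CK90}). Every member of $\V$ embeds into an existentially closed one. A theory $T^*\supseteq T$ is a model completion of $T$ if, and only if, it has quantifier elimination and every member of $\V$ embeds into one of its models. In that case $\V$ has the amalgamation property, the models of $T^*$ are the existentially closed members of $\V$, and embeddings between them are elementary.

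\begin{lemma}\label{lem:criterion}
Suppose that for each conjunction of literals $\varphi(\y,\z)$ there is a quantifier-free formula $\chi_\varphi(\y)$ such that, for all $\m A$ and $\ol a$, we have $\m A\models\chi_\varphi(\ol a)$ exactly when $\varphi(\ol a,\z)$ has a solution in an extension of $\m A$. Then $\V$ has a model completion.
\end{lemma}
\begin{proof}
Add the sentences $\forall\y(\chi_\varphi\to\exists\z\varphi)$ to $T$. They hold in all existentially closed members of $\V$. The converse implications hold throughout $\V$, so the resulting theory has quantifier elimination.
\end{proof}

\section{Finitary left interpolation}\label{sec:left}

In this section, we allow a left interpolant to be replaced by finitely many alternatives, and characterize the varieties in which this is always possible.

\begin{definition}
Let $\Si(\y,\z)$ and $\De(\y,\z)$ be finite sets of equations, with $\y,\z$ finite. A \emph{basis} for $(\Si,\De)$ over $\y$ is a list $\Pi_1(\y),\dots,\Pi_k(\y)$ of $k\ge0$ finite sets of equations such that, for every set of equations $\Ga(\x,\y)$,
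\[
\Ga,\Si\mdl\De\iff\Ga\mdl\Pi_j\text{ for some }j.
\]
The variety $\V$ admits \emph{finitary left interpolation} if a basis always exists, and \emph{conditional left uniform Maehara interpolation} if a basis with $k\le1$ always exists.
\end{definition}

By finitarity, it suffices to consider finite $\Ga$, so left uniform Maehara interpolation is the case $k=1$. Taking $\Ga=\Pi_j$ shows that $\Pi_j,\Si\mdl\De$ for each member of a basis.

\begin{theorem}\label{thm:finitary}
The following are equivalent:
\begin{enumerate}
\item $\V$ admits finitary left interpolation.
\item $\V$ has a model completion, the congruence extension property, and definable principal congruences.
\end{enumerate}
In this case, $\V$ also admits right uniform Maehara interpolation.
\end{theorem}

We begin with the last assertion.

\begin{proposition}\label{prop:right}
If $\V$ admits finitary left interpolation, then it admits Maehara interpolation and right uniform Maehara interpolation.
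\end{proposition}
\begin{proof}
If $\Ga,\Si\mdl\De$, then some member of a basis for $(\Si,\De)$ is a Maehara interpolant.

Now let $\Si(\y,\z)$ be finite, let $u,v$ be new variables, and choose a basis $\Pi_1,\dots,\Pi_k$ for $(\Si,\{u\eq v\})$ over $\y,u,v$. Since $\Si,\Pi_j\mdl u\eq v$, Maehara interpolation gives finite sets $\Theta_j(\y)$ with
\[
\Si\mdl\Theta_j\quad\text{and}\quad\Theta_j,\Pi_j\mdl u\eq v.
\]
Let $\Theta$ be their union. Suppose that $\Si\mdl p\eq q$ for terms $p(\y),q(\y)$, and put $\Ga=\{u\eq p,\ v\eq q\}$. Then $\Ga,\Si\mdl u\eq v$, so $\Ga\mdl\Pi_j$ for some $j$, and hence $\Theta,\Ga\mdl u\eq v$. Substituting $p,q$ for $u,v$ gives $\Theta\mdl p\eq q$.

Thus $\Si$ and the finite set $\Theta$ have the same consequences in $\y$. By Maehara interpolation, for any set $\Ga(\x,\y)$ and equation $\varepsilon(\x,\y)$,
\begin{equation}\label{eq:right}
\Si,\Ga\mdl\varepsilon\iff\Theta,\Ga\mdl\varepsilon.
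\end{equation}
This is right uniform Maehara interpolation.
\end{proof}

It is convenient to restate the notion of a basis semantically. Say that $\ol a$ \emph{forces} $(\Si,\De)$ in $\m A$ if, for every homomorphism $h\colon\m A\to\m B$ and tuple $\ol b$ in $\m B$,
\[
\m B\models\Si(h\ol a,\ol b)\ \Longrightarrow\ \m B\models\De(h\ol a,\ol b).
\]
If $\m A=\F(\x,\y)/\Cg\Ga$ and $\y$ represents $\ol a$, this says exactly that $\Ga,\Si\mdl\De$. Hence $\Pi_1,\dots,\Pi_k$ is a basis if, and only if, for all $\m A$ and $\ol a$,
\begin{equation}\label{eq:force}
\ol a\text{ forces }(\Si,\De)\text{ in }\m A\iff\m A\models\Pi_j(\ol a)\text{ for some }j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:finitary}]
(i) $\Rightarrow$ (ii). The congruence extension property follows from Proposition~\ref{prop:right} and Theorem~\ref{thm:maehara}. A tuple $(a,b,c,d)$ forces $(\{y_1\eq y_2\},\{y_3\eq y_4\})$ exactly when $(c,d)\in\Cg(a,b)$, so principal congruences are definable by~\eqref{eq:force}.

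To apply Lemma~\ref{lem:criterion}, let $\varphi(\y,\z)$ be $\Si\wedge\neg\delta_1\wedge\dots\wedge\neg\delta_n$, where the $\delta_i$ are equations. Choose $\Theta(\y)$ for $\Si$ as in Proposition~\ref{prop:right}, and a basis $(\Pi_{ij})_j$ for each $(\Si,\{\delta_i\})$. Define
\[
\chi_\varphi:=\Theta\wedge\bigwedge_{i,j}\neg\Pi_{ij}.
\]
If $\varphi(\ol a,\z)$ has a solution in an extension of $\m A$, then $\m A\models\Theta(\ol a)$ and $\ol a$ forces no $(\Si,\{\delta_i\})$, so $\m A\models\chi_\varphi(\ol a)$. Conversely, suppose that $\m A\models\chi_\varphi(\ol a)$. Present $\m A$ as $\F(\x,\y)/\Cg\Ga$, with $\y$ representing $\ol a$, and let $\m B=\F(\x,\y,\z)/\Cg(\Ga\cup\Si)$. Since $\Ga\mdl\Theta$, the natural map $\m A\to\m B$ is injective by~\eqref{eq:right}. Since $\Ga$ entails no $\Pi_{ij}$, each $\delta_i$ fails in $\m B$. So the image of $\z$ is a solution.

(ii) $\Rightarrow$ (i). Fix $\Si(\y,\z)$ and $\De(\y,\z)$. By Theorem~\ref{thm:maehara}(iii), a tuple forces $(\Si,\De)$ in an algebra if, and only if, it does so in any given extension. We claim that if $\m M$ is existentially closed, then $\ol a$ forces $(\Si,\De)$ in $\m M$ if, and only if,
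\begin{equation}\label{eq:internal}
\De(\ol a,\ol c)\subseteq\Cg_{\m M}\Si(\ol a,\ol c)\quad\text{for all }\ol c\text{ in }\m M.
\end{equation}
Forcing implies~\eqref{eq:internal} by passing to quotients of $\m M$. For the converse, note that~\eqref{eq:internal} is first-order, since principal congruences are definable. Suppose that $h\colon\m M\to\m B$ and $\ol b$ witness a failure of forcing. Embed $\m M$ into $\m M\times\m B$ by $m\mapsto(m,hm)$, and let $\ol c$ be any tuple in the product with second component $\ol b$. The kernel of the second projection contains $\Si(\ol a,\ol c)$ but not $\De(\ol a,\ol c)$. By the congruence extension property,~\eqref{eq:internal} fails in an existentially closed extension of $\m M\times\m B$. This is an elementary extension of $\m M$, so~\eqref{eq:internal} fails in $\m M$, and the claim is proved.

By quantifier elimination, there is now a quantifier-free formula $\chi(\y)$ that expresses forcing in existentially closed algebras, and therefore in all of $\V$. Let $P$ be the set of finite $\Pi(\y)$ with $\Pi,\Si\mdl\De$. Each member of $P$ implies $\chi$ in $\V$. Conversely, if $\m A\models\chi(\ol a)$, then $\ol a$ forces $(\Si,\De)$ in the subalgebra that it generates, so by finitarity it satisfies a member of $P$. By the compactness theorem, $\chi$ is equivalent in $\V$ to a finite disjunction of members of $P$. These form a basis by~\eqref{eq:force}.
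\end{proof}

\section{Persistence of products}\label{sec:products}

In this section, we study the property that lets a basis be reduced to a single interpolant. The kernels of the first and second projections of a product are denoted by $\eta_1$ and $\eta_2$.

\begin{definition}
\emph{Products persist} in $\V$ if $h^*\eta_1\cap h^*\eta_2=0_{\m C}$ for every homomorphism $h\colon\m A\times\m B\to\m C$ in $\V$.
\end{definition}

This property passes to subvarieties, and it clearly holds if $h^*$ preserves intersections for all $h$. It does not by itself imply congruence distributivity or the congruence extension property, as commutative rings show. With amalgamation, it implies both.

\begin{theorem}\label{thm:persist}
Suppose that $\V$ has the amalgamation property and that products persist in $\V$. Then $\V$ has the congruence extension property, and $h^*$ preserves intersections for every homomorphism $h$ in $\V$. In particular, $\V$ is congruence distributive.
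\end{theorem}
\begin{proof}
Let $\m A\le\m B$ and $\theta\in\Con\m A$. Amalgamate $\m B$ with the extension $\m A\to\m A\times\m A/\theta$, $a\mapsto(a,a/\theta)$. This gives $\m D\ge\m B$ and an embedding $k\colon\m A\times\m A/\theta\to\m D$ with $k(a,a/\theta)=a$ for all $a\in A$. The congruence $k^*\eta_2$ contains $\theta$. If $(a,a')\in k^*\eta_2\cap A^2$, then
\[
k(a,a/\theta)\equiv k(a',a'/\theta)\equiv k(a,a'/\theta)\pmod{k^*\eta_2}.
\]
The outer two elements are also congruent modulo $k^*\eta_1$, so they are equal, and $(a,a')\in\theta$. Hence the restriction of $k^*\eta_2$ to $\m B$ extends $\theta$.

Now let $h\colon\m A\to\m B$ and $\alpha,\beta\in\Con\m A$. Factoring $\m A$ by $\alpha\cap\beta$ and $\m B$ by $h^*(\alpha\cap\beta)$, we may assume that $\alpha\cap\beta=0_{\m A}$. Then $\m A$ embeds into $\m A/\alpha\times\m A/\beta$. By Theorem~\ref{thm:maehara}, $h$ extends to a homomorphism $g$ from this product to an extension of $\m B$. Since $h^*\alpha\subseteq g^*\eta_1$ and $h^*\beta\subseteq g^*\eta_2$, we get $h^*\alpha\cap h^*\beta=0_{\m B}$.
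\end{proof}

The next lemma relates intersections to interpolants.

\begin{lemma}\label{lem:single}\
\begin{enumerate}
\item[(a)] Suppose that for each finite $\Si(\y,\z)$ and equation $\delta(\y,\z)$, the finite sets $\Ga(\y)$ with $\Ga,\Si\mdl\delta$, if there are any, include one that follows from each of them. Then $h^*$ preserves intersections for every homomorphism $h$ in $\V$.
\item[(b)] Let $h\colon\F(\y)\to\F(\y,\z)/\Cg\Si$ be the natural map. If $h^*$ preserves intersections and $(\Si,\De)$ has a basis over $\y$, then it has a basis with at most one member.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $h\colon\m A\to\m B$ and $(u,v)\in h^*\alpha\cap h^*\beta$. Take variables $y_a$ for $a\in A$ and $z_b$ for $b\in B$. The equations that are true under $y_a\mapsto ha$, $z_b\mapsto b$ present $\m B$. Adding $y_a\eq y_{a'}$ for $(a,a')\in\alpha$ gives a presentation of $\m B/h^*\alpha$, and likewise for $\beta$. Let $\delta$ be $z_u\eq z_v$. By finitarity, there are finite sets $\Si(\y,\z)$, $\Ga_1(\y)$, $\Ga_2(\y)$, where $\y,\z$ name tuples $\ol a,\ol b$, such that
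\[
\m B\models\Si(h\ol a,\ol b),\qquad\Ga_1(\ol a)\subseteq\alpha,\qquad\Ga_2(\ol a)\subseteq\beta,\qquad\Ga_i,\Si\mdl\delta\quad(i=1,2).
\]
Choose a common consequence $\Pi(\y)$ of $\Ga_1$ and $\Ga_2$ with $\Pi,\Si\mdl\delta$. Then $\Pi(\ol a)\subseteq\alpha\cap\beta$ and $(u,v)\in\Cg_{\m B}\Pi(h\ol a)\subseteq h^*(\alpha\cap\beta)$.

(b) Let $\Pi_1,\dots,\Pi_k$ be a basis with $k\ge1$, and put $\theta=\bigcap_i\Cg_{\F(\y)}\Pi_i$. The image of $\De$ lies in each $h^*\Cg\Pi_i$, and hence in $h^*\theta$. Regarding $\theta$ as a set of equations, we have $\theta,\Si\mdl\De$, so $\theta\mdl\Pi_j$ for some $j$. Every $\Pi_i$ then entails $\Pi_j$, which is a basis on its own.
\end{proof}

We turn to examples.

\begin{example}[Coextensive varieties]\label{exa:coext}
In a coextensive variety, the map $\m C\to\m C/h^*\eta_1\times\m C/h^*\eta_2$ is an isomorphism for every $h\colon\m A\times\m B\to\m C$, so products persist. Such a variety also has a term $t$ and closed terms $\ol s_0,\ol t_0$ satisfying $t(x,y,\ol s_0)\eq x$ and $t(x,y,\ol t_0)\eq y$, so it is semi-degenerate. See~\cite{Bro21} for these facts. Commutative rings and commutative semirings with unit are the standard examples.
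\end{example}

\begin{example}[Distributive lattices with operators]\label{exa:dlo}
Let $\V$ consist of bounded distributive lattices, or of Boolean algebras, with further operations that preserve finite joins (including $0$) in each argument. Given $h\colon\m A\times\m B\to\m C$, the elements $e=h(1,0)$ and $e'=h(0,1)$ are complements. For an operator $f$,
\[
f(x\wedge e',\ol w)\le f(e',1,\dots,1)\le e',
\]
so $f(x,\ol w)\wedge e=f(x\wedge e,\ol w)\wedge e$, and similarly in the other arguments. Hence the kernel of $x\mapsto x\wedge e$ is a congruence, and it contains $h^*\eta_1$. In the same way, the kernel of $x\mapsto x\wedge e'$ contains $h^*\eta_2$. These two kernels have zero intersection, so products persist.
\end{example}

\begin{example}[Subalgebras of subdirectly irreducible algebras]\label{exa:fsi}
Let $\V$ be congruence distributive, and suppose that each non-trivial subalgebra of a subdirectly irreducible member belongs to $\V_{\mathrm{FSI}}$. Let $h\colon\m A\to\m B$, and let $\psi\supseteq h^*(\alpha\cap\beta)$ be a congruence with $\m B/\psi$ subdirectly irreducible. Then $h^{-1}\psi$ is meet-irreducible or the greatest congruence. By distributivity, it contains $\alpha$ or $\beta$, so $\psi\supseteq h^*\alpha\cap h^*\beta$. Since $h^*(\alpha\cap\beta)$ is the intersection of all such $\psi$, the map $h^*$ preserves intersections. In particular, products persist.
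\end{example}

A \emph{residuated lattice} is a lattice with a monoid structure $(\cdot,\e)$ and operations $\ld,/$ such that $y\le x\ld z\iff xy\le z\iff x\le z/y$. We allow finitely many additional constants, so pointed residuated lattices are included. A variety of residuated lattices is \emph{bounded} if constants name the least and greatest elements, and \emph{semilinear} if its subdirectly irreducible members are chains. We use the following fact from~\cite{BT03}. Let $N$ be a submonoid of the negative cone $\{m:m\le\e\}$ that is upward closed in this cone and closed under all conjugation maps $m\mapsto(x\ld mx)\wedge\e$ and $m\mapsto(xm/x)\wedge\e$. Then
\[
\theta_N=\{(x,y):(x\ld y)\wedge\e\in N\text{ and }(y\ld x)\wedge\e\in N\}
\]
is a congruence, and every congruence has this form. In particular, non-trivial residuated chains are finitely subdirectly irreducible, so Example~\ref{exa:fsi} applies to semilinear varieties.

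\begin{lemma}\label{lem:convex}
Let $h\colon\m A\times\m B\to\m C$ be a homomorphism of residuated lattices, and let $H$ consist of the elements of $\m C$ that lie between two elements of the image of $h$. Then $H$ is the universe of a subalgebra $\m H$, and the images of $\eta_1$ and $\eta_2$ generate congruences of $\m H$ with zero intersection. In particular, products persist in every bounded variety of residuated lattices.
\end{lemma}
\begin{proof}
Each operation is monotone or antitone in each argument, so $H$ is a subuniverse. Define
\[
N=\{m\in H:h(a,\e)\le m\le\e\text{ for some }a\le\e\text{ in }\m A\}.
\]
This is an upward closed submonoid of the negative cone of $\m H$. To see that it is closed under conjugation, let $u=h(a,\e)\le m\le\e$ with $a\le\e$, and let $h(s_1,s_2)\le x\le h(t_1,t_2)$. Put
\[
a'=(t_1\ld as_1)\wedge\e,\qquad b=(s_2/t_2)\wedge\e,\qquad u'=h(a',\e),\qquad v=h(\e,b).
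\]
Since $u\vee v=\e$,
\[
xu'=uxu'\vee vxu'\le ux\vee h(t_1a',bt_2)\le ux\vee h(as_1,s_2)\le ux\le mx.
\]
Hence $u'\le(x\ld mx)\wedge\e$, and this conjugate belongs to $N$. The other conjugate is treated symmetrically. As $(b'\ld b')\wedge\e=\e$ for all $b'\in B$, the congruence $\theta_N$ of $\m H$ contains the image of $\eta_2$.

Exchanging the factors gives a set $N'$ such that $\theta_{N'}$ contains the image of $\eta_1$. Any element of $N\cap N'$ lies above some $h(a,\e)\vee h(\e,b)=\e$. So $N\cap N'=\{\e\}$, and $\theta_N\cap\theta_{N'}=0_{\m H}$. In the bounded case, $\m H=\m C$.
\end{proof}

\begin{corollary}\label{cor:apcep}
The amalgamation property implies the congruence extension property for the varieties of Examples~\ref{exa:coext}--\ref{exa:fsi}, and for all bounded and all semilinear varieties of residuated lattices.
\end{corollary}

For congruence distributive varieties, Kearnes~\cite{Kea89} proved this implication under the assumption of residual smallness, and it is used in that form for semilinear residuated lattices in~\cite{FS24}.

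\section{From model completions to uniform interpolation}\label{sec:converse}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\V$ satisfies~\eqref{eq:H}.
\item $\V$ has the amalgamation property, and the compact lifting of each homomorphism between finitely presented algebras has a left adjoint.
\item $\V$ admits left uniform Maehara interpolation.
\item $\V$ has a model completion, $\V$ is semi-degenerate, products persist in $\V$, and $\V_{\mathrm{FSI}}$ is closed under ultraproducts.
\end{enumerate}
If the signature is finite, then (i)--(iv) are equivalent to
\begin{enumerate}
\item[(v)] $\V$ has a model completion, $\V$ is semi-degenerate, and products persist in $\V$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:source}(b), condition (ii) follows from~\eqref{eq:H} with right uniform interpolation deleted. We will derive Theorem~\ref{thm:main} from a version that also covers varieties with trivial subalgebras, such as lattice-ordered groups.

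\begin{theorem}\label{thm:conditional}
The following are equivalent:
\begin{enumerate}
\item $\V$ admits conditional left uniform Maehara interpolation.
\item $\V$ has a model completion, products persist in $\V$, and $\V_{\mathrm{FSI}}$ is closed under ultraproducts.
\end{enumerate}
If the signature is finite and $\V$ is semi-degenerate or has a term-definable lattice reduct, then the condition on ultraproducts may be omitted. When (i) and (ii) hold, $\V$ has the congruence extension property, equationally definable principal congruences, and the compact intersection property.
\end{theorem}

In view of Sections~\ref{sec:left} and~\ref{sec:products}, what remains is to obtain definable principal congruences from a model completion. Suppose that $\V$ has a model completion and the congruence extension property. It is then enough to find a first-order formula $\nu$ such that, for every existentially closed $\m M$,
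\begin{equation}\label{eq:nu}
\m M\models\nu(a,b,c,d)\iff(c,d)\notin\Cg_{\m M}(a,b).
\end{equation}
Indeed, $\nu$ may be taken quantifier-free, and by congruence extension~\eqref{eq:nu} then holds in every subalgebra of such an $\m M$. We find $\nu$ in two settings:
\begin{enumerate}
\item[(I)] in any signature, when $\V_{\mathrm{FSI}}$ is closed under ultraproducts (Proposition~\ref{prop:ultra});
\item[(II)] in a finite signature, when finite sets can be enclosed in definable intervals (Proposition~\ref{prop:key}).
\end{enumerate}
Step (I) is essentially the argument of~\cite{GP80} and~\cite[Sec.~5]{MR23}.

\begin{proposition}\label{prop:ultra}
Suppose that $\V$ has a model completion, products persist in $\V$, and $\V_{\mathrm{FSI}}$ is closed under ultraproducts. Then $\V$ has the compact intersection property and definable principal congruences.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:persist} applies. Let $\Lambda(x_1,x_2,y_1,y_2)$ be the set of equations that follow both from $x_1\eq x_2$ and from $y_1\eq y_2$. It corresponds to the intersection of two principal congruences of $\F(x_1,x_2,y_1,y_2)$. Since liftings preserve intersections, in every algebra
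\begin{equation}\label{eq:lambda}
\Cg\Lambda(a,b,c,d)=\Cg(a,b)\cap\Cg(c,d).
\end{equation}
If no finite subset of $\Lambda$ entailed $\Lambda$, then each finite subset would be satisfied in a subdirectly irreducible algebra by elements with $a\ne b$ and $c\ne d$. An ultraproduct of these algebras would contain such elements satisfying all of $\Lambda$, and by~\eqref{eq:lambda} it would not belong to $\V_{\mathrm{FSI}}$. So we may replace $\Lambda$ by an equivalent finite set. The compact intersection property follows from~\eqref{eq:lambda} and distributivity.

Let $\nu(a,b,c,d)$ be $\exists u,v\,(\Lambda(a,b,u,v)\wedge\neg\Lambda(c,d,u,v))$. If $(c,d)\in\Cg_{\m M}(a,b)$, then $\nu$ fails by~\eqref{eq:lambda}. Otherwise, put $\theta=\Cg_{\m M}(a,b)$ and embed $\m M$ into $\m M\times\m M/\theta$ by $m\mapsto(m,m/\theta)$. The elements $u=(c,c/\theta)$ and $v=(c,d/\theta)$ witness $\nu$ there. Since $\m M$ is existentially closed, $\nu$ holds in $\m M$. This proves~\eqref{eq:nu}.
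\end{proof}

For step (II), let $\rho(x,\ol s,\ol t)$ be a finite set of equations, where $\ol s,\ol t$ have the same length. For values of $\ol s,\ol t$ in $\m A$, call $I_{\m A}(\ol s,\ol t)=\{a\in A:\m A\models\rho(a,\ol s,\ol t)\}$ an \emph{interval}. We consider three conditions.
\begin{enumerate}
\item[(B1)] $\rho(x,\ol s,\ol t),\ \rho(y,\ol s,\ol t),\ \ol s\eq\ol t\ \mdl\ x\eq y$.
\item[(B2)] Every finite subset of an algebra is contained in one of its intervals.
\item[(B3)] If $\m A\times\m B\le\m C$ and $\ol s,\ol t$ lie in $\m A\times\m B$, then there is a subalgebra of $\m C$, containing $A\times B$ and $I_{\m C}(\ol s,\ol t)$, in which $\eta_1$ and $\eta_2$ generate congruences with zero intersection.
\end{enumerate}
If $\V$ has a lattice reduct, then (B1) and (B2) hold for $\rho$ expressing $s\le x\le t$. If $\V$ is semi-degenerate, they hold for $\rho=\{\ol s\eq\ol s_0,\ \ol t\eq\ol t_0\}$, with $\ol s_0,\ol t_0$ as in~\eqref{eq:semideg}. If products persist, then (B3) holds for every $\rho$, with $\m C$ itself as the subalgebra.

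\begin{proposition}\label{prop:key}
Let $\V$ be a congruence distributive variety of finite signature with the congruence extension property and a model completion. If some $\rho$ satisfies (B1)--(B3), then $\V$ has definable principal congruences.
\end{proposition}
\begin{proof}
We first find equations that describe a factor congruence on an interval. Let $\z$ have the same length as $\ol s$. In $\F(x,y,\ol s,\z,\ol t)$, put
\[
\alpha=\Cg(\ol s,\z),\qquad\beta=\Cg(\z,\ol t),\qquad\gamma=\Cg(x,y),
\]
and let $\sigma$ be generated by $\rho(x,\ol s,\ol t)\cup\rho(y,\ol s,\ol t)$. By (B1), $\gamma\subseteq\sigma\vee\alpha\vee\beta$, so by distributivity $\gamma\subseteq\sigma\vee\alpha\vee(\gamma\cap\beta)$. As $\gamma$ is compact, there is a finite $\Phi(x,y,\ol s,\z,\ol t)\subseteq\gamma\cap\beta$ with $\gamma\subseteq\sigma\vee\alpha\vee\Cg\Phi$. That is,
\begin{gather}
x\eq y\mdl\Phi\qquad\text{and}\qquad\z\eq\ol t\mdl\Phi,\label{eq:phi1}\\
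\rho(x,\ol s,\ol t),\ \rho(y,\ol s,\ol t),\ \ol s\eq\z,\ \Phi\ \mdl\ x\eq y.\label{eq:phi2}
\end{gather}

\medskip\noindent
\textbf{Claim.} If $\Cg_{\m H}(\ol s,\ol e)\cap\Cg_{\m H}(\ol e,\ol t)=0_{\m H}$, then for all $p,q\in I_{\m H}(\ol s,\ol t)$,
\[
\m H\models\Phi(p,q,\ol s,\ol e,\ol t)\iff(p,q)\in\Cg_{\m H}(\ol s,\ol e).
\]
\emph{Proof of Claim.} The forward direction follows from~\eqref{eq:phi2}. For the converse,~\eqref{eq:phi1} gives $\Phi(p,q,\ol s,\ol e,\ol t)\subseteq\Cg_{\m H}(p,q)\cap\Cg_{\m H}(\ol e,\ol t)$, and this intersection is $0_{\m H}$ when $(p,q)\in\Cg_{\m H}(\ol s,\ol e)$.

\medskip
Call an equivalence relation $R$ on a subset $I$ of an algebra a \emph{partial congruence} if $f(\ol p)\mathrel{R}f(\ol q)$ whenever $f$ is a basic operation, $p_i\mathrel{R}q_i$ for all $i$, and $f(\ol p),f(\ol q)\in I$. Because the signature is finite, there is a first-order formula $\kappa(\ol s,\z,\ol t)$ stating that $\Phi(-,-,\ol s,\z,\ol t)$ defines a partial congruence on $I(\ol s,\ol t)$. Let $\nu(a,b,c,d)$ be the formula
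\[
\forall\ol s,\ol t\,\Bigl(a,b,c,d\in I(\ol s,\ol t)\ \to\ \exists\z\,\bigl(\kappa(\ol s,\z,\ol t)\wedge\Phi(a,b,\ol s,\z,\ol t)\wedge\neg\Phi(c,d,\ol s,\z,\ol t)\bigr)\Bigr).
\]
We verify~\eqref{eq:nu} for an existentially closed $\m M$. Put $\theta=\Cg_{\m M}(a,b)$.

Suppose that $(c,d)\in\theta$. Then $(c,d)$ is obtained from $(a,b)$ by finitely many applications of reflexivity, symmetry, transitivity, and compatibility with the basic operations. By (B2), some interval contains $a,b,c,d$ and all elements that occur in this derivation. Every partial congruence on that interval that contains $(a,b)$ also contains $(c,d)$. So $\nu$ fails.

Suppose now that $(c,d)\notin\theta$, and let $\ol s,\ol t$ in $\m M$ satisfy $a,b,c,d\in I_{\m M}(\ol s,\ol t)$. Identify $\m M$ with its image in $\m P=\m M\times\m M/\theta$ under $m\mapsto(m,m/\theta)$, and let $\m M'\ge\m P$ be existentially closed. Define $e_i=(t_i,s_i/\theta)\in P$, so that
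\[
(s_i,e_i)\in\eta_2\quad\text{and}\quad(e_i,t_i)\in\eta_1.
\]
By (B3), there is a subalgebra $\m H$ of $\m M'$ that contains $P$ and $I_{\m M'}(\ol s,\ol t)$ and satisfies the hypothesis of the Claim. On $I_{\m M'}(\ol s,\ol t)=I_{\m H}(\ol s,\ol t)$, the formula $\Phi(-,-,\ol s,\ol e,\ol t)$ therefore defines the restriction of a congruence of $\m H$. So $\m M'\models\kappa(\ol s,\ol e,\ol t)$.

The other two conjuncts are quantifier-free and can be checked coordinatewise in $\m P$. We have $\ol e=\ol t$ in the first coordinate and $a=b$ in the second, so $\Phi(a,b,\ol s,\ol e,\ol t)$ holds by~\eqref{eq:phi1}. In the second coordinate, $\ol s=\ol e$, the elements $c,d$ satisfy $\rho$, and $c\ne d$. So $\Phi(c,d,\ol s,\ol e,\ol t)$ fails by~\eqref{eq:phi2}. Since $\m M'$ is an elementary extension of $\m M$, a witness for $\z$ also exists in $\m M$. Hence $\nu$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
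(i) $\Rightarrow$ (ii). By Theorem~\ref{thm:finitary}, $\V$ has a model completion and definable principal congruences. The latter makes $\V_{\mathrm{FSI}}$ an elementary class. Products persist by Lemma~\ref{lem:single}(a).

(ii) $\Rightarrow$ (i). Suppose that $\V$ has a model completion and that products persist. By Theorem~\ref{thm:persist}, $\V$ is congruence distributive and has the congruence extension property, and all liftings preserve intersections. Principal congruences are definable: by Proposition~\ref{prop:ultra} if $\V_{\mathrm{FSI}}$ is closed under ultraproducts, and by Proposition~\ref{prop:key} if the signature is finite and $\V$ is semi-degenerate or has a lattice reduct. Theorem~\ref{thm:finitary} now provides bases, and Lemma~\ref{lem:single}(b) reduces them to at most one member.

For the last assertion, a basis for $(\{y_1\eq y_2\},\{y_3\eq y_4\})$ cannot be empty, and its single member defines principal congruences by~\eqref{eq:force}. The compact intersection property holds by Proposition~\ref{prop:ultra}.
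\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (ii) is Proposition~\ref{prop:source}(b).

(ii) $\Rightarrow$ (iii). Let $\Si(\y,\z)$ and $\De(\y,\z)$ be finite. Applying the left adjoint for $\F(\y)\to\F(\y,\z)/\Cg\Si$ to the congruence generated by $\De$ gives a finite $\Pi(\y)$ such that
\begin{equation}\label{eq:adjoint}
\Ga,\Si\mdl\De\iff\Ga\mdl\Pi
\end{equation}
for all finite $\Ga(\y)$. By Lemma~\ref{lem:single}(a), products persist. By Theorems~\ref{thm:persist} and~\ref{thm:maehara}, $\V$ then admits Maehara interpolation, which extends~\eqref{eq:adjoint} to all $\Ga(\x,\y)$.

(iii) $\Rightarrow$ (i). Left uniform deductive interpolation is a special case of (iii). Amalgamation and right uniform deductive interpolation follow from Proposition~\ref{prop:right} and Theorem~\ref{thm:maehara}. The remaining condition is Proposition~\ref{prop:source}(a).

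Finally, observe that $\V$ is semi-degenerate if, and only if, no basis is empty. Indeed,~\eqref{eq:semideg} gives $\ol s_0\eq\ol t_0,\Si\mdl\De$ for all $\Si,\De$. Conversely, a member of a basis for $(\emptyset,\{z_1\eq z_2\})$ over the empty set of variables yields~\eqref{eq:semideg}. So (iii) holds exactly when $\V$ is semi-degenerate and admits conditional left uniform Maehara interpolation. The equivalence with (iv), and with (v) in finite signature, now follows from Theorem~\ref{thm:conditional}.
\end{proof}

\begin{corollary}\label{cor:coext}
Let $\V$ be a variety of finite signature that is coextensive, or consists of bounded distributive lattices or Boolean algebras with operators. Then $\V$ has a model completion if, and only if, it admits left uniform Maehara interpolation.
\end{corollary}

\begin{corollary}\label{cor:rl}
Let $\V$ be a variety of residuated lattices.
\begin{enumerate}
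\item[(a)] If $\V$ is bounded, then it has a model completion if, and only if, it admits left uniform Maehara interpolation.
\item[(b)] If $\V$ is semilinear, then it has a model completion if, and only if, it admits conditional left uniform Maehara interpolation.
\item[(c)] If $\V$ has the congruence extension property, then it has a model completion if, and only if, it admits finitary left interpolation.
\end{enumerate}
In each case, if $\V$ has a model completion, then it has equationally definable principal congruences.
\end{corollary}
\begin{proof}
In cases (a) and (b), products persist by Lemma~\ref{lem:convex} and Example~\ref{exa:fsi}, so Theorems~\ref{thm:main} and~\ref{thm:conditional} apply. In case (c), Lemma~\ref{lem:convex} gives (B3) for lattice intervals, so the equivalence follows from Proposition~\ref{prop:key} and Theorem~\ref{thm:finitary}. For the pair $(\{y_1\eq y_2\},\{y_3\eq y_4\})$, the map $h$ of Lemma~\ref{lem:single}(b) is surjective. By congruence distributivity, this pair has a basis with one member, and that member defines principal congruences.
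\end{proof}

\begin{example}[MV-algebras and implicative semilattices]
Left and right cannot be exchanged in these results. MV-algebras admit right, but not left, uniform Maehara interpolation~\cite[Exs.~3.7 and~4.9]{vGMT17}, so by Corollary~\ref{cor:rl}(a) they have no model completion, as was already known (see~\cite{MR23}).

Nor can persistence of products be omitted from Theorem~\ref{thm:conditional}. Implicative semilattices form a locally finite variety with the amalgamation property, which therefore has a model completion~\cite{Whe76}. The variety has equationally definable principal congruences, so its finitely subdirectly irreducible members are closed under ultraproducts. However, its liftings do not all preserve intersections~\cite[Ex.~4.5]{vGMT17}. By Lemma~\ref{lem:single}(a), some pair needs a basis with more than one member.
\end{example}

We show next that the finite signature is needed in Theorem~\ref{thm:main}(v). For a group $G$, let $\V_G$ be the variety of Boolean algebras equipped with an action of $G$ by automorphisms, with one unary operation symbol for each element of $G$.

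\begin{theorem}\label{thm:counter}
Let $G$ be an infinite locally finite group. Then $\V_G$ has a model completion, is semi-degenerate and congruence distributive, and has the congruence extension property, and products persist in $\V_G$. However, $\V_G$ does not have definable principal congruences, and hence does not admit even finitary left interpolation.
\end{theorem}
\begin{proof}
Clearly $\V_G$ is semi-degenerate and congruence distributive, and products persist by Example~\ref{exa:dlo}. Congruences correspond to $G$-invariant ideals. Thus $(b,0)\in\Cg(a,0)$ exactly when $b$ lies below a finite join of translates of $a$, and the congruence extension property follows. In the power set of $G$, with $G$ acting by left translation, let $a$ be a singleton and let $b_n$ be a set with $n$ elements. Then $(b_n,0)\in\Cg(a,0)$ for each $n$. In a non-principal ultrapower, the element represented by $(b_n)_n$ lies below no finite join of translates of $a$. So principal congruences are not definable.

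For the model completion, we use Lemma~\ref{lem:criterion} and a relative version of coinduction of group actions. Let $\varphi(\y,\z)$ be a conjunction of literals, and let $H$ be a finite subgroup of $G$ containing the group elements that occur in $\varphi$. Given $\m A\in\V_G$ and $\ol a$, let $\m A_0\in\V_H$ be the finite Boolean subalgebra generated by the elements $ha_i$, $h\in H$. There are only finitely many isomorphism types of pairs $(\m A_0,\ol a)$, and each is described by a quantifier-free formula. It therefore suffices to show that $\varphi(\ol a,\z)$ is solvable in an extension of $\m A$ in $\V_G$ if, and only if, it is solvable in an extension of $\m A_0$ in $\V_H$.

The forward direction is clear. Suppose that $\m B\in\V_H$ extends $\m A_0$ and contains a solution. Let $X$ and $Y$ be the sets of ultrafilters of $\m A$ and $\m B$, with the induced actions of $G$ and $H$. Let $Z$ be the set of pairs $(x,(y_g)_{g\in G})\in X\times Y^G$ such that
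\[
y_{hg}=hy_g\quad\text{and}\quad y_g\cap A_0=gx\cap A_0\qquad(g\in G,\ h\in H).
\]
The group $G$ acts on $Z$ by $k\cdot(x,(y_g)_g)=(kx,(y_{gk})_g)$. The map $Z\to X$ that selects $x$ is $G$-equivariant, and the map $Z\to Y$ that selects $y_1$ is $H$-equivariant.

Since $A_0$ is $H$-invariant, a member of $Z$ is specified by choosing $x$ and then, for one representative $g$ of each coset $Hg$, any $y_g$ extending $gx\cap A_0$. We take $1$ as the representative of $H$. Every ultrafilter of $\m A_0$ extends both to $\m A$ and to $\m B$, so both maps are surjective. Composing the Stone embeddings with inverse images, we obtain a $G$-equivariant embedding of $\m A$ and an $H$-equivariant embedding of $\m B$ into the power set of $Z$. They agree on $\m A_0$, because $y_1\cap A_0=x\cap A_0$. Hence the power set of $Z$ is an extension of $\m A$ in $\V_G$ that contains a solution.
\end{proof}

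We close by comparing these results with~\cite{vGMT17} and~\cite{MR23}, and by stating what remains open.

\begin{remark}
In the proof of~\cite[Thm.~5.2]{vGMT17}, an equality $i^{-1}(\theta\vee i^*\psi)=\psi$ is inferred from $i^{-1}\theta\subseteq\psi$ and $i^{-1}i^*\psi=\psi$, where $i$ is an inclusion of free algebras. As $i^{-1}$ need not preserve joins, this step calls for the congruence extension property (cf.~\cite[Lem.~17]{MMT14}), which is not listed in~\eqref{eq:H}. Theorems~\ref{thm:main} and~\ref{thm:conditional} show that it follows from~\eqref{eq:H}, so the theorem is correct as stated. They also show that~\eqref{eq:H} implies the compact intersection property. Thus the applications envisaged in~\cite[Rem.~5.8]{vGMT17}, to varieties lacking one of these two properties, do not arise. Theorem~\ref{thm:finitary}, on the other hand, does cover varieties such as implicative semilattices, for which~\eqref{eq:H} fails.
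\end{remark}

\begin{remark}
Theorem~\ref{thm:counter} shows that a congruence distributive variety with the congruence extension property and a model completion need not have equationally definable principal congruences. So some further hypothesis, such as the guarded deduction theorem of~\cite{MR23}, is needed in general. We do not know whether a finite signature suffices on its own; Proposition~\ref{prop:key} requires (B1)--(B3) as well. In particular, we do not know whether the condition on ultraproducts in Theorem~\ref{thm:conditional} can be omitted for varieties of finite signature that are not semi-degenerate and have no lattice reduct. This question does not affect Theorem~\ref{thm:main}, since~\eqref{eq:H} implies semi-degeneracy.
\end{remark}

\end{document}
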